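\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hfill\rule{1mm}{3mm}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\qed\par\medskip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\CZFE}{CZF$_{Exp}$}

\begin{document}

\title{On the Dedekind Reals in a Model with Countable Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky and Rathjen showed that constructive set theory CZF, with Exponentiation in place of Subset Collection, cannot prove that the Dedekind reals form a set. We give a short proof using ordinary topological semantics. The model consists of those terms over the space $\R^{\omega_1}$ which depend on only countably many coordinates. It satisfies Exponentiation, Strong Collection and full Separation, and each of its sets omits some Dedekind real.
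\end{abstract}

\section{Introduction}

The two familiar constructions of the real numbers make different demands on a constructive set theory. Cauchy reals are built from functions, so Exponentiation is enough to gather them into a set. Dedekind reals are built from subsets of $\Q$, and without countable choice they need not come from Cauchy sequences \cite{FH}. They form a set in Constructive Zermelo-Fraenkel Set Theory, CZF, thanks to Subset Collection \cite{AR}, or to its consequence Binary Refinement \cite{CIS}. Lubarsky and Rathjen \cite{LR} proved that Exponentiation cannot do this job. Let \CZFE{} be the theory obtained from CZF by putting Exponentiation in place of Subset Collection.

\begin{theorem}[Lubarsky-Rathjen]\label{main}
\CZFE{} does not prove that the Dedekind reals form a set.
\end{theorem}

Their model also satisfies full Separation, and it refutes the existence of a set of all Dedekind reals. Both features are retained in the following statement, which is what we shall prove.

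\begin{theorem}\label{strong}
If ZF is consistent, then so is \CZFE{} together with full Separation and the sentence ``for every set $a$ there is a Dedekind real which is not in $a$''.
\end{theorem}

The proof in \cite{LR}, which builds on \cite{L1}, uses a Kripke model over a tower of non-standard models of ZF. Its terms can ``settle down'' to ground model sets, and this calls for a second kind of term, a second transition function, and extra clauses in the forcing relation. Lubarsky \cite{L2} later developed settling over arbitrary spaces, without the non-standard models but still with modified terms and forcing. These are the only earlier proofs known to us.

Here there is no settling. We add $\omega_1$ generic reals by the usual topological semantics, and admit only those sets which involve countably many of them. Any one set then misses the remaining generics. Separation and Collection hold because unused coordinates all look alike, and Exponentiation holds because a line segment is connected.

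The ingredients have precedents. The semantics is Grayson's \cite{G}, and generic Dedekind reals come from Fourman and Hyland \cite{FH}. Translations of $\R$ are used in \cite{LR} for homogeneity. Connectedness is the source of Exponentiation in \cite{LR,L2}, and its role has a well-known counterpart for connected, locally connected geometric morphisms \cite[C3.3]{J}. Taking the union of the extensions by small parts of a product, and verifying the schemata by automorphisms, is Zarach's method for classical set theory without Power Set \cite{Z}; see also \cite{GHJ}. Our contribution is to apply that method to a power of the real line, where it preserves Exponentiation.

The rest of this section recalls the axioms and the definition of the reals. Section 2 contains the proof. The only fact about the semantics that it takes for granted is the soundness of open-set truth values for intuitionistic predicate logic \cite[Ch.~13]{TvD}.

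\subsection{Constructive Zermelo-Fraenkel Set Theory}

\CZFE{} is formulated in intuitionistic logic with $=$ and $\in$. Its axioms are Extensionality, Pairing, Union and the following.

\paragraph{Infinity:} $\exists x\,\forall u\,[u\in x\leftrightarrow(u=\emptyset\vee\exists v\in x\;u=v\cup\{v\})]$.

\paragraph{Set Induction:} $\forall x\,[(\forall y\in x\;\phi(y))\to\phi(x)]\to\forall x\,\phi(x)$.

\paragraph{Bounded Separation:} $\{x\in a\mid\phi(x)\}$ is a set whenever all quantifiers of $\phi$ are bounded. \emph{Full} Separation allows arbitrary $\phi$.

\paragraph{Strong Collection:} If $\forall x\in a\,\exists y\,\phi(x,y)$, then for some set $b$ both $\forall x\in a\,\exists y\in b\;\phi(x,y)$ and $\forall y\in b\,\exists x\in a\;\phi(x,y)$.

\paragraph{Exponentiation:} For all sets $a$ and $b$, the functions from $a$ to $b$ form a set.

\subsection{The Dedekind reals}

We use the same definition as \cite{LR}. Throughout, $r$ and $s$ range over the rationals.

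\begin{definition}
A \emph{Dedekind real} is a set $S\subseteq\Q$ which is
\begin{enumerate}
\item bounded: $\exists r\,(r\in S)\wedge\exists s\,(s\notin S)$;
\item open: $\forall r\in S\,\exists s\in S\,(r<s)$;
\item located: $\forall r,s\,(r<s\to r\in S\vee s\notin S)$.
\end{enumerate}
\end{definition}

\section{The Dedekind Reals Form a Proper Class}

We work in ZFC, which is consistent if ZF is.

\subsection{Construction of the Model}

Let $X=\R^{\omega_1}$ with the product topology. The letters $p,q$ denote points of $X$, and $I,J,K$ denote countable subsets of $\omega_1$. A set $U\subseteq X$ is \emph{supported by} $I$ if any two points which agree on $I$ are both in $U$ or both outside it.

\begin{definition}
The class $M_I$ of \emph{$I$-terms} is defined inductively: an $I$-term is a function whose domain is a set of $I$-terms and whose values are open sets supported by $I$. The universe of the model is $M=\bigcup_I M_I$, and its members are called \emph{terms}.
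\end{definition}

Since $M_I\subseteq M_J$ when $I\subseteq J$, any finitely many terms lie in a common $M_I$. For a set $D\subseteq M_I$, let $D^*\in M_I$ be the term with domain $D$ and constant value $X$. The canonical term for a set $x$ is $\hat x=\{\hat y\mid y\in x\}^*\in M_\emptyset$.

\subsection{The Forcing Relation}

Truth values are defined as in any topological model, except that the quantifiers range over $M$.

\begin{definition}
Each sentence $\phi$ with parameters in $M$ is assigned an open set $\val\phi\subseteq X$. For atomic sentences, by recursion on the terms,
\[
\val{\sigma\in\tau}=\bigcup_{\rho\in\dom\tau}\bigl(\tau(\rho)\cap\val{\sigma=\rho}\bigr),
\]
and $\val{\sigma=\tau}$ is the largest open $U$ such that $U\cap\sigma(\rho)\subseteq\val{\rho\in\tau}$ for all $\rho\in\dom\sigma$ and $U\cap\tau(\rho)\subseteq\val{\rho\in\sigma}$ for all $\rho\in\dom\tau$. We interpret $\bot,\wedge,\vee$ by $\emptyset,\cap,\cup$, read $\neg\phi$ as $\phi\to\bot$, and put
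\begin{gather*}
\val{\phi\to\psi}=\Int\bigl((X\setminus\val\phi)\cup\val\psi\bigr),\\
\val{\exists x\,\phi(x)}=\bigcup_{\sigma\in M}\val{\phi(\sigma)},\qquad
\val{\forall x\,\phi(x)}=\Int\bigcap_{\sigma\in M}\val{\phi(\sigma)}.
\end{gather*}
We write $p\Vdash\phi$ (``$p$ forces $\phi$'') for $p\in\val\phi$, and $M\models\phi$ for $\val\phi=X$.
\end{definition}

For each formula, the truth value is a definable function of the parameters, so it may be used in the schemata of ZFC. The first lemma collects standard facts \cite{G}. We recall the proofs to make clear that restricting the quantifiers does not affect them.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item The equality axioms hold in $M$. Hence the sentences forced by any one point are closed under intuitionistic logic with equality.
\item $\val{\exists x\in\sigma\;\phi(x)}=\bigcup_{\rho\in\dom\sigma}(\sigma(\rho)\cap\val{\phi(\rho)})$. An open set $U$ is contained in $\val{\forall x\in\sigma\;\phi(x)}$ iff $U\cap\sigma(\rho)\subseteq\val{\phi(\rho)}$ for all $\rho\in\dom\sigma$.
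\item For bounded $\phi$, the value $\val{\phi(\hat x_1,\dots,\hat x_n)}$ is $X$ if $\phi(x_1,\dots,x_n)$ is true, and $\emptyset$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Symmetry is built into the definition. Induction on $\sigma$ gives $\sigma(\rho)\subseteq\val{\rho\in\sigma}$ and $\val{\sigma=\sigma}=X$. Transitivity is by induction on the middle term $\sigma$. Suppose $p$ forces $\rho=\sigma$ and $\sigma=\tau$, and $p\in\rho(\rho')$. There is a $\sigma'$ with $p\in\sigma(\sigma')\cap\val{\rho'=\sigma'}$, and then a $\tau'$ with $p\in\tau(\tau')\cap\val{\sigma'=\tau'}$. Inductively $p\Vdash\rho'=\tau'$, so $p\Vdash\rho'\in\tau$. Together with the same argument from $\tau$ to $\rho$, this gives $\val{\rho=\sigma}\cap\val{\sigma=\tau}\subseteq\val{\rho=\tau}$. Substitution of equals on either side of $\in$ follows from transitivity and the definitions, and extends to all formulas by induction.

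2. Use the definition of $\val{\tau\in\sigma}$, the inclusion $\sigma(\rho)\subseteq\val{\rho\in\sigma}$, and substitution of equals.

3. Use induction on ranks for atomic $\phi$, and then induction on $\phi$ with part 2.
\end{proof}

The next lemma says that a statement about $I$-terms ignores the coordinates outside $I$, and that one fixed countable supply of new coordinates is enough to find witnesses.

\begin{lemma}[Support Lemma]\label{support}
Suppose that all parameters of $\phi$ are in $M_I$.
\begin{enumerate}
\item If $\phi$ is a sentence, then $\val\phi$ is supported by $I$.
\item Let $J\supseteq I$ with $J\setminus I$ infinite. If $p\Vdash\exists y\,\phi(y)$, then $p\Vdash\phi(\tau)$ for some $\tau\in M_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the homeomorphisms $h(q)=t+q\circ\pi^{-1}$ of $X$, where $t\in X$ and $\pi$ is a permutation of $\omega_1$. They form a group, which acts on terms by
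\[
h\sigma=\{\langle h\rho,h[U]\rangle\mid\langle\rho,U\rangle\in\sigma\}.
\]
Such an $h$ carries each $M_K$ onto $M_{\pi[K]}$, so it permutes $M$. Induction on terms and then on formulas therefore gives
\[
h\bigl[\val{\psi(\sigma_1,\dots,\sigma_n)}\bigr]=\val{\psi(h\sigma_1,\dots,h\sigma_n)}.
\]
If $h$ leaves the coordinates in $I$ unchanged, then it fixes every set supported by $I$, hence every $I$-term, and in particular the parameters of $\phi$.

1. If $p$ and $q$ agree on $I$, then translation by $q-p$ is such an $h$. It fixes $\val\phi$ and sends $p$ to $q$.

2. Let $p\Vdash\phi(\tau)$, where $\tau\in M_K$ and, without loss of generality, $K\supseteq J$. Both $K\setminus I$ and $J\setminus I$ are countably infinite, and both $\omega_1\setminus K$ and $\omega_1\setminus J$ have size $\aleph_1$. So some permutation $\pi$ fixes $I$ pointwise and carries $K$ onto $J$. The map $h(q)=p+(q-p)\circ\pi^{-1}$ fixes $p$ and leaves the coordinates in $I$ unchanged. Hence $p\Vdash\phi(h\tau)$, and $h\tau\in M_J$.
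\end{proof}

\subsection{The Final Proof}

\begin{theorem}\label{axioms}
$M\models$ \CZFE{} $+$ full Separation.
\end{theorem}

\begin{proof}
In each case choose $I$ so that the given terms $\sigma,\tau$ and all parameters are in $M_I$. We use Lemma \ref{basic}, parts 1 and 2, without further mention.

\begin{itemize}
\item Extensionality: By definition, $\val{\sigma=\tau}=\val{\sigma\subseteq\tau\wedge\tau\subseteq\sigma}$.

\item Infinity: Given Extensionality, the property required of the set is expressible by a bounded formula. It is true of $\omega$, so it holds of $\hat\omega$ by Lemma \ref{basic}, part 3.

\item Set Induction: Let $U$ be the truth value of the hypothesis. If $U\subseteq\val{\phi(\rho)}$ for all $\rho\in\dom\sigma$, then $U\subseteq\val{\forall y\in\sigma\;\phi(y)}$, and so $U\subseteq\val{\phi(\sigma)}$. By induction, $U\subseteq\val{\phi(\sigma)}$ for every term $\sigma$.

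\item Separation: Define $\sigma'$ on $\dom\sigma$ by $\sigma'(\rho)=\sigma(\rho)\cap\val{\phi(\rho)}$. By Lemma \ref{support}, part 1, $\sigma'$ is an $I$-term. For every term $\chi$,
\[
\val{\chi\in\sigma'}=\bigcup_{\rho\in\dom\sigma}\bigl(\sigma(\rho)\cap\val{\phi(\rho)}\cap\val{\chi=\rho}\bigr)=\val{\chi\in\sigma\wedge\phi(\chi)}.
\]

\item Pairing: The pair of $\sigma$ and $\tau$ is $\{\sigma,\tau\}^*$. Consequently their ordered pair is the $I$-term $\op(\sigma,\tau)=\{\{\sigma\}^*,\{\sigma,\tau\}^*\}^*$.

\item Union: Let $D=\bigcup_{\rho\in\dom\sigma}\dom\rho$. Then $M\models\forall y\in\sigma\;(y\subseteq D^*)$, and Separation yields the union of $\sigma$.

\item Strong Collection: Fix $J\supseteq I$ with $J\setminus I$ infinite. Whenever $\rho\in\dom\sigma$ and $p\Vdash\exists y\,\phi(\rho,y)$, Lemma \ref{support}, part 2, provides a $\chi\in M_J$ with $p\Vdash\phi(\rho,\chi)$. The pairs $\langle\rho,p\rangle$ form a set, so by Collection in ZFC one set $D\subseteq M_J$ contains such a $\chi$ for each of them. Then $D^*$ is a term, and
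\[
M\models\forall x\in\sigma\,\bigl(\exists y\,\phi(x,y)\to\exists y\in D^*\,\phi(x,y)\bigr).
\]
The required set is $\{y\in D^*\mid\exists x\in\sigma\;\phi(x,y)\}$, which exists by Separation.

\item Exponentiation: Let $P=\{\op(\alpha,\beta)\mid\alpha\in\dom\sigma,\ \beta\in\dom\tau\}$, and let $D$ be the set of all $I$-terms with domain $P$. Suppose that $f$ is any term and that $p$ forces ``$f$ is a function from $\sigma$ to $\tau$''. By Separation it is enough to show $p\Vdash f\in D^*$.

Choose a basic open neighborhood $B$ of $p$, that is, a product of open intervals, all of whose points force that $f$ is a function from $\sigma$ to $\tau$. For $q\in X$, let $\bar q$ agree with $q$ on $I$ and with $p$ elsewhere. The map $q\mapsto\bar q$ is continuous and sends $B$ into $B$. For $e\in P$ put
\[
g(e)=\{q\in X\mid\bar q\Vdash e\in f\}.
\]
These sets are open and supported by $I$, so $g\in D$. We claim that
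\begin{equation}\label{same}
B\cap g(e)=B\cap\val{e\in f}\qquad\text{for all }e\in P.
\end{equation}

Let $q\in B$, and let $L\subseteq B$ be the line segment from $q$ to $\bar q$. All points of $L$ agree on $I$. So by Lemma \ref{support}, part 1, a sentence about $I$-terms which is forced somewhere on $L$ is forced everywhere on $L$. Fix $\alpha\in\dom\sigma$, and consider the relatively open sets
\[
L_\beta=L\cap\val{\op(\alpha,\beta)\in f}\qquad(\beta\in\dom\tau).
\]
If one of them is non-empty, then $\alpha\in\sigma$ is forced somewhere on $L$, hence everywhere, and so they cover $L$, as $f$ is total. If $L_\beta$ meets $L_\gamma$, then $\beta=\gamma$ is forced somewhere on $L$, as $f$ is single-valued. It is then forced everywhere on $L$, and so $L_\beta=L_\gamma$. Since $L$ is connected, it follows that each $L_\beta$ is $\emptyset$ or $L$. In particular $q\in L_\beta$ iff $\bar q\in L_\beta$, which proves (\ref{same}).

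By (\ref{same}), $B\subseteq\val{g\subseteq f}$. Conversely, if $q\in B$ forces $\rho\in f$, then it forces $\rho=e$ for some $e\in P$. By (\ref{same}) again $q\in g(e)$, so $q\Vdash\rho\in g$. Thus $B\subseteq\val{f=g}$, and $p\Vdash f\in D^*$.
\end{itemize}
\end{proof}

\begin{theorem}\label{reals}
$M\models$ ``for every set $a$ there is a Dedekind real which is not in $a$''.
\end{theorem}

\begin{proof}
The natural numbers of $M$ are $\hat\omega$. Their arithmetic, and the ordered set of rationals constructed from it, are characterized by bounded formulas. So by Lemma \ref{basic}, part 3, the rationals of $M$ are $\hat\Q$, with the order inherited from $\Q$.

Let $\sigma\in M_I$, and pick $\lambda\in\omega_1\setminus I$. Define $G\in M_{\{\lambda\}}$, with domain $\{\hat r\mid r\in\Q\}$, by $G(\hat r)=\{p\mid r<p(\lambda)\}$. Then
\[
p\Vdash\hat r\in G\iff r<p(\lambda),\qquad\qquad p\Vdash\hat r\notin G\iff p(\lambda)<r.
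\]
Every $p$ forces $G$ to be bounded, since there are rationals on both sides of $p(\lambda)$. It forces $G$ to be open, since $r<p(\lambda)$ implies $r<s<p(\lambda)$ for some $s$. It forces $G$ to be located, since $r<s$ implies $r<p(\lambda)$ or $p(\lambda)<s$. So $M\models$ ``$G$ is a Dedekind real''.

Suppose some $p$ forces $G\in\sigma$. Then $p\Vdash G=\rho$ for some $\rho\in\dom\sigma\subseteq M_I$. As $\val{G=\rho}$ is open, it contains a point $q$ obtained from $p$ by slightly increasing the coordinate $\lambda$. Take $r$ with $p(\lambda)<r<q(\lambda)$. Then $q\Vdash\hat r\in\rho$, while $p\Vdash\hat r\notin\rho$. But $p$ and $q$ agree on $I$, contradicting Lemma \ref{support}, part 1. Hence $\val{G\in\sigma}=\emptyset$, that is, $M\models G\notin\sigma$.
\end{proof}

By soundness, a derivation of $\bot$ from the theory of Theorem \ref{strong} would, through Theorems \ref{axioms} and \ref{reals}, yield a proof in ZFC that $X=\emptyset$. This proves Theorem \ref{strong}, and with it Theorem \ref{main}.

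\medskip
\noindent\underline{\bf Comments and Questions}
The Cauchy reals form a set in $M$, as they do in any model of \CZFE. Subset Collection and Power Set fail in $M$, since either would make the Dedekind reals a set.

The failure is more explicit here than under settling. As observed in \cite{LR}, in their model every Dedekind real is not not a Cauchy real. The last sentence of Theorem \ref{strong} is therefore false there, as one sees by taking $a$ to be the set of Cauchy cuts. In $M$, every candidate for the set of Dedekind reals is refuted by a particular cut.

Finally, our ground theory is much stronger than \CZFE. Can the construction be carried out over a predicative ground theory, with a formal topology in place of $X$, to give a model with Bounded Separation?

\end{document}
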